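\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\accept}{\textsf{accept}}
\newcommand{\reject}{\textsf{reject}}
\DeclareMathOperator{\stars}{stars}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Uniformity Testing over Hypergrids via a Hybrid Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Marcussen proved that $\widetilde{O}(m^{21}\sqrt{n}/\eps^2)$ subcube conditional queries suffice to test uniformity over $[m_1]\times\cdots\times[m_n]$, where $m=\max_i m_i$. We give a short, self-contained proof of their theorem. It also lowers the bound to $\widetilde{O}(\sqrt{mn}/\eps^2)$, which is optimal over $[m]^n$ up to logarithmic factors.

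The main step is a hybrid argument that erases the coordinates in a random order. It replaces the robust Pisier inequality, the edge orientations and the recursion of the earlier proof.
\end{abstract}

\section{Introduction}

Deciding whether a distribution $p$ over a set $\Sigma$ is uniform or $\eps$-far from uniform takes $\Theta(\sqrt{|\Sigma|}/\eps^2)$ independent samples \cite{Pan08,VV14}. On a hypergrid $[m_1]\times\cdots\times[m_n]$ this is exponential in $n$. The \emph{subcube conditioning model} \cite{CRS15,BC18} avoids this cost by letting the tester fix some of the coordinates. A query is a \emph{restriction} $\rho$, with $\rho_i\in[m_i]\cup\{*\}$ for each $i$. The answer is a fresh sample $x\sim p$, conditioned on $x_i=\rho_i$ whenever $\rho_i\neq *$.

In this model, Canonne, Chen, Kamath, Levi and Waingarten \cite{CCKLW21} tested uniformity over $\{\pm1\}^n$ with $\widetilde{O}(\sqrt{n}/\eps^2)$ queries. Chen and Marcussen \cite[Theorem 1]{CM24} extended the result to hypergrids with $\widetilde{O}(m^{21}\sqrt{n}/\eps^2)$ queries, where $m=\max_i m_i$, and asked for the right dependence on $m$. Both proofs are long, and both rest on robust forms of Pisier's inequality. We show that elementary probability is enough.

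\subsection{Our Contributions}

Throughout, $m_i\ge2$ for all $i$ (a coordinate with $m_i=1$ can be dropped), and
$$D:=\sum_{i=1}^n (m_i-1)\le mn.$$

\begin{theorem}[Uniformity Testing]\label{thm:main}
Given $m_1,\ldots,m_n$, a parameter $\eps\in(0,1)$ and subcube conditional access to a distribution $p$ over $[m_1]\times\cdots\times[m_n]$, Algorithm \ref{alg:main} makes
$$O\left(\frac{\sqrt{D}}{\eps^2}\cdot\log^2(2n)\cdot\log\frac{2D}{\eps}\right)=\widetilde{O}\left(\frac{\sqrt{mn}}{\eps^2}\right)$$
queries. It accepts with probability at least $2/3$ if $p$ is uniform, and rejects with probability at least $2/3$ if $p$ is $\eps$-far from uniform in total variation distance.
\end{theorem}

This contains the theorem of \cite{CM24} for all values of the parameters. Over $[m]^n$ it matches, up to logarithmic factors, the $\Omega(\sqrt{mn}/\eps^2)$ sample lower bound for product distributions \cite{BGKV21}. That bound applies here because one ordinary sample simulates any subcube query to a product distribution.

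The only named results that the proof uses are the Cauchy--Schwarz, Chebyshev, Efron--Stein and Paley--Zygmund inequalities.

\subsection{Proof Overview and Comparison with Previous Work}\label{sec:overview}

Let $\stars(\rho)=\{i:\rho_i=*\}$. We write $p_{|\rho}$ for the distribution of $x_{\stars(\rho)}$ when $x$ is the answer to the query $\rho$.

\begin{definition}[Random Restrictions]
For $k\in[n]$, a restriction $\rho\sim\calD(k,p)$ is obtained by drawing $x\sim p$ and, independently, a uniformly random $k$-subset $S\subseteq[n]$, and replacing the coordinates of $x$ in $S$ by stars.
\end{definition}

\begin{definition}[Mean Vector]
Let $S\subseteq[n]$ and $\Omega_S=\prod_{i\in S}[m_i]$. For $x\in\Omega_S$, let $\phi(x)$ be the vector with entries
$$\phi_{i,a}(x)=\sqrt{m_i}\,\big(\one\{x_i=a\}-1/m_i\big),\qquad i\in S,\ a\in[m_i].$$
The \emph{mean vector} of a distribution $q$ over $\Omega_S$ is $\mu(q)=\E_{x\sim q}[\phi(x)]$.
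\end{definition}

Thus $\|\mu(q)\|^2$ is the sum of the $\chi^2$-divergences of the one-coordinate marginals of $q$ from uniform. Expanding the inner product gives
\begin{equation}\label{eq:kernel}
\langle\phi(x),\phi(y)\rangle=\sum_{i\in S}\big(m_i\one\{x_i=y_i\}-1\big),\qquad\text{and hence}\qquad \|\phi(x)\|^2\le D .
\end{equation}

As in \cite{CCKLW21,CM24}, the plan is to find a restriction with a long mean vector and then detect it from independent samples. One lemma handles each task.

\begin{lemma}\label{lem:hybrid}
Every distribution $p$ over $[m_1]\times\cdots\times[m_n]$ satisfies
$$\dtv(p,\calU)\le\sum_{k=1}^n\frac{1}{2k}\cdot\E_{\rho\sim\calD(k,p)}\big[\|\mu(p_{|\rho})\|\big].$$
\end{lemma}

To prove it, we move from $p$ to $\calU$ by replacing the coordinates with uniform values, one at a time and in a random order. Given only the \emph{set} of the first $k$ coordinates replaced, each of them is equally likely to have been the last. The $k$th step therefore changes the density by an average of $k$ orthogonal functions. Their cancellation produces the Euclidean norm.

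For the second task, let $Z(q,N)$ be the following statistic of $2N$ independent samples $x^1,\ldots,x^N$, $y^1,\ldots,y^N$ from $q$:
$$Z(q,N)=\Big\langle\sum_{j=1}^N\phi(x^j),\ \sum_{\ell=1}^N\phi(y^\ell)\Big\rangle .$$

\begin{lemma}\label{lem:mean}
Let $q$ be a distribution over $\Omega_S$, let $N\ge1$, and let $Z=Z(q,N)$.
\begin{enumerate}
\item If $q$ is uniform, then $\E[Z^2]\le N^2D$.
\item If $N^2\|\mu(q)\|^2\ge D$, then $\Pr\big[\,|Z|\ge N^2\|\mu(q)\|^2/2\,\big]\ge 1/216$.
\end{enumerate}
\end{lemma}

The coordinates of $q$ may be strongly correlated, so $Z$ need not concentrate around its mean $N^2\|\mu(q)\|^2$. We only need $|Z|$ to be large with constant probability, and a fourth moment bound gives this.

\medskip\noindent\textbf{What is replaced.}
The proof in \cite{CM24} establishes a robust Pisier inequality by Fourier analysis. It applies the inequality to a carefully chosen orientation of the hypergrid, and treats even and uneven edges in separate cases (Sections 3 and 4 there). Lemma \ref{lem:hybrid} takes the place of all of this. It bounds the distance of $p$ itself, and not that of a projection of $p$, so our algorithm needs neither recursion nor a separate tester for small $n$. Lemma \ref{lem:mean} takes the place of the reduction to the hypercube in \cite[Section 5]{CM24}, and of the mean tester of \cite{CCKLW21} that the reduction calls.

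\subsection{Background and Related Work}

\textbf{Random restrictions:} Testing the mean vectors of random restrictions is the idea of \cite{CCKLW21}. The closest earlier statement to Lemma \ref{lem:hybrid} is the structural lemma of Chen, Jayaram, Levi and Waingarten \cite[Lemma 1.2]{CJLW21}. It gives an inequality of the same shape on the hypercube, summed over dyadic restriction rates and with a polylogarithmic loss, and its proof relies on the results of \cite{CCKLW21}. Hybrid arguments are classical. Chain rules along a fixed order of the coordinates underlie the testers of Bhattacharyya and Chakraborty \cite{BC18}. We have not seen the random-order proof of Lemma \ref{lem:hybrid} elsewhere.

\medskip\noindent\textbf{Mean testing:} Diakonikolas, Kane and Pensia \cite{DKP23} simplified Gaussian mean testing by rejecting when the inner product of two independent sample means is large in absolute value. Our statistic is theirs, as is the idea of proving soundness by anti-concentration. They use the Carbery--Wright inequality, which does not cover arbitrary discrete distributions. We instead iterate a Rosenthal-type inequality, a standard way to bound moments of $U$-statistics \cite{GLZ00}.

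\medskip\noindent\textbf{Allocating queries:} Spending many samples on a few restrictions and few samples on many is a form of Levin's work investment strategy (see \cite[Chapter 8]{Gol17}). The testers of \cite{CCKLW21,CM24} use a dyadic version of it.

\subsection{Notation}

We write $\calU$ for the uniform distribution, $\dtv$ for total variation distance, and $\|\cdot\|$ for the Euclidean norm. The notation $\widetilde{O}(f)$ hides factors polylogarithmic in $f$. All random variables below take finitely many values.

\section{The Algorithm}

The tester is Algorithm \ref{alg:main}. Each restriction it queries agrees with an earlier sample, so it never conditions on an event of probability zero.

\begin{algorithm}[ht]
\caption{$\textsc{HybridTest}(m_1,\ldots,m_n,\eps,p)$}\label{alg:main}
\begin{algorithmic}[1]
\State Set $H=\sum_{k=1}^n 1/k$, \ $T=\lceil 10^6H^2\sqrt{D}/\eps^2\rceil$ \ and \ $\tau=5T\sqrt{D}$
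\For{$t=1,\ldots,T$}
  \State Pick $k\in[n]$ with probability $1/(kH)$, and draw $\rho\sim\calD(k,p)$ \label{line:rho}
  \State Set $N_t=\lceil T/t\rceil$, and compute $Z_t=Z(p_{|\rho},N_t)$ by querying $\rho$ a total of $2N_t$ times
\EndFor
\State \Return \reject\ if $|Z_t|\ge\tau$ for some $t$, and \accept\ otherwise
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Lemmas \ref{lem:hybrid} and \ref{lem:mean}]
Since $N_t\le 2T/t$, the number of queries is $\sum_t(1+2N_t)=O(T\log T)$. This is the stated bound, because $H\le 1+\ln n$ and $n\le D$.

\medskip\noindent\emph{Completeness.} If $p$ is uniform, then so is every $p_{|\rho}$. By Lemma \ref{lem:mean}(1), Chebyshev's inequality and a union bound, the algorithm rejects with probability at most
$$\sum_{t=1}^T\frac{N_t^2D}{\tau^2}\le\frac{4}{25}\sum_{t=1}^T\frac1{t^2}\le\frac{8}{25}<\frac13 .$$

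\noindent\emph{Soundness.} Suppose $\dtv(p,\calU)\ge\eps$. Let $W=\|\mu(p_{|\rho})\|$ for $\rho$ drawn as in line \ref{line:rho}, and let
$$\theta=\frac{\sqrt{2\tau}}{T}=\bigg(\frac{10\sqrt D}{T}\bigg)^{1/2}\le\frac{\eps}{300H}.$$
Lemma \ref{lem:hybrid} gives $\E[W]\ge2\eps/H\ge600\,\theta$. Also $2\tau\ge D$, so \eqref{eq:kernel} gives $W\le\sqrt D\le T\theta$.

If the restriction of round $t$ has $W\ge t\theta$, then $N_t^2W^2\ge T^2\theta^2=2\tau\ge D$. By Lemma \ref{lem:mean}(2), we then have $|Z_t|\ge\tau$ with probability at least $1/216$. Summing over $t$, and using $W/\theta\le T$ for the equality,
$$\sum_{t=1}^T\Pr\big[|Z_t|\ge\tau\big]\ge\frac1{216}\sum_{t=1}^T\Pr[W\ge t\theta]=\frac{\E\lfloor W/\theta\rfloor}{216}\ge\frac{599}{216}>2 .$$
The rounds are independent, so the algorithm accepts with probability at most $e^{-2}<1/3$.
\end{proof}

\section{Proof of Lemma \ref{lem:hybrid}}

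For $0\le k\le n$, define the hybrid distribution $p^{(k)}$ as follows: draw $x\sim p$, and replace a uniformly random set of $k$ coordinates by independent uniform values. Then $p^{(0)}=p$ and $p^{(n)}=\calU$. By the triangle inequality, it suffices to show that for each $k\in[n]$,
\begin{equation}\label{eq:step}
\dtv\big(p^{(k-1)},p^{(k)}\big)\le\frac1{2k}\cdot\E_{\rho\sim\calD(k,p)}\big[\|\mu(p_{|\rho})\|\big].
\end{equation}

Draw $\rho\sim\calD(k,p)$ from a sample $x\sim p$ and a $k$-subset $S$. Consider two ways to fill in the stars of $\rho$.
\begin{enumerate}
\item Fill every star uniformly. The result has distribution $p^{(k)}$.
\item Pick $i\in S$ uniformly, restore $x_i$ in position $i$, and fill the other stars uniformly. The result has distribution $p^{(k-1)}$, since $S\setminus\{i\}$ is a uniformly random $(k-1)$-subset independent of $x$.
\end{enumerate}
Now condition on $\rho$, and write $\mu=\mu(p_{|\rho})$. The first filling is uniform over $\Omega_S$. In the second, the restored value follows the $i$th marginal of $p_{|\rho}$. So the density of the second filling with respect to the first, at $z\in\Omega_S$, is
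$$\frac1k\sum_{i\in S}m_i\Pr_{y\sim p_{|\rho}}[y_i=z_i]=1+\frac1k\sum_{i\in S}\sqrt{m_i}\,\mu_{i,z_i}.$$
For uniform $z$, the terms $\sqrt{m_i}\,\mu_{i,z_i}$ are independent, with mean $0$ and variance $\sum_a\mu_{i,a}^2$. By Cauchy--Schwarz, the total variation distance between the two fillings is
$$\frac1{2k}\cdot\E_{z\sim\calU}\bigg|\sum_{i\in S}\sqrt{m_i}\,\mu_{i,z_i}\bigg|\le\frac1{2k}\bigg(\sum_{i\in S}\sum_{a\in[m_i]}\mu_{i,a}^2\bigg)^{1/2}=\frac{\|\mu\|}{2k}.$$
Averaging over $\rho$ gives \eqref{eq:step}, by the convexity of total variation distance. \qed

\section{Mean Testing over Hypergrids}

We use two textbook inequalities.
\begin{itemize}
\item \emph{Efron--Stein} \cite[Theorem 3.1]{BLM13}. Let $F$ be a function of independent variables $V_1,\ldots,V_N$, and let $F_j$ be any function of the variables other than $V_j$. Then $\Var[F]\le\sum_j\E[(F-F_j)^2]$.
\item \emph{Paley--Zygmund}. If $F\ge0$ and $\E[F]>0$, then $\Pr\big[F\ge\E[F]/4\big]\ge\frac{9}{16}\,\E[F]^2/\E[F^2]$.
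\end{itemize}
The first yields the following case of Rosenthal's inequality. The summands need not be centered.

\begin{lemma}\label{lem:rosenthal}
If $R$ is the sum of independent copies $V_1,\ldots,V_N$ of a random vector $V$, then
$$\E\|R\|^4\le9\big(\E\|R\|^2\big)^2+2N\,\E\|V\|^4 .$$
\end{lemma}

\begin{proof}
Let $R_j=R-V_j$. The identity $\E\|R\|^2=N\,\E\|V\|^2+N(N-1)\|\E V\|^2$ shows that $N\,\E\|V\|^2$ and $\E\|R_j\|^2$ are both at most $\E\|R\|^2$. Moreover,
$$\big(\|R\|^2-\|R_j\|^2\big)^2=\big(2\langle R_j,V_j\rangle+\|V_j\|^2\big)^2\le8\|R_j\|^2\|V_j\|^2+2\|V_j\|^4 .$$
Since $R_j$ and $V_j$ are independent, Efron--Stein gives $\Var\big[\|R\|^2\big]\le8(\E\|R\|^2)^2+2N\,\E\|V\|^4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
\emph{Part 1.} By \eqref{eq:kernel}, $Z$ is the sum of the terms $m_i\one\{x^j_i=y^\ell_i\}-1$ over $i\in S$ and $j,\ell\in[N]$. When $q$ is uniform, each term has second moment $m_i-1$. Distinct terms are orthogonal: one of them involves a variable that the other does not, and averaging over that variable gives zero. Hence $\E[Z^2]\le N^2D$.

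\medskip\noindent\emph{Part 2.} Write $Z=\langle A,B\rangle$, where $A=\sum_j\phi(x^j)$ and $B=\sum_\ell\phi(y^\ell)$. Let $X$ and $Y$ be two further independent copies of $\phi(x^1)$. With $\mu=\mu(q)$, define
$$\Sigma=\E[XX^\top],\qquad M=\E[AA^\top]=N\Sigma+N(N-1)\mu\mu^\top,\qquad Q(v)=v^\top Mv=\E\langle v,A\rangle^2 .$$
Let $\sigma=\E[Z^2]^{1/2}$, so that $\sigma^2=\E[Q(B)]=\tr(M^2)$ and
\begin{equation}\label{eq:sigma}
\sigma\ge\E[Z]=N^2\|\mu\|^2\ge D .
\end{equation}
We will show that $\E[Z^4]\le121\sigma^4$.

First, $M\succeq N\Sigma\succeq0$ gives $N^2\tr(\Sigma^2)\le N\tr(M\Sigma)\le\tr(M^2)$, that is,
$$N^2\,\E\langle X,Y\rangle^2\le N\,\E[Q(X)]\le\sigma^2 .$$
The eigenvalues of $M$ are at most $\sigma$. So \eqref{eq:kernel} and \eqref{eq:sigma} give the pointwise bounds $Q(X)\le D\sigma\le\sigma^2$ and $\langle X,Y\rangle^2\le D^2\le\sigma^2$. Therefore
\begin{equation}\label{eq:small}
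N\,\E[Q(X)^2]\le\sigma^4\qquad\text{and}\qquad N^2\,\E\langle X,Y\rangle^4\le\sigma^4 .
\end{equation}

Now we apply Lemma \ref{lem:rosenthal} three times: to the vector sum $M^{1/2}B$, to the scalar sum $\langle X,B\rangle$ with $X$ fixed, and to the scalar sum $\langle A,B\rangle$ with $B$ fixed. Together with \eqref{eq:small}, this gives in turn
\begin{align*}
\E[Q(B)^2]&\le9\sigma^4+2N\,\E[Q(X)^2]\le11\sigma^4,\\
N\,\E\langle X,B\rangle^4&\le9N\,\E[Q(X)^2]+2N^2\,\E\langle X,Y\rangle^4\le11\sigma^4,\\
\E[Z^4]&\le9\,\E[Q(B)^2]+2N\,\E\langle X,B\rangle^4\le121\sigma^4 .
\end{align*}
Paley--Zygmund applied to $Z^2$ gives $\Pr[|Z|\ge\sigma/2]\ge9/(16\cdot121)\ge1/216$. The lemma follows from \eqref{eq:sigma}.
\end{proof}

\section{Discussion and Open Problems}

\textbf{Logarithmic factors:} The constant in Lemma \ref{lem:hybrid} cannot be improved. For the uniform distribution on the even-weight strings of $\{0,1\}^n$, both sides equal $1/2$. We made no attempt to optimize the logarithmic factors in Theorem \ref{thm:main}, and we do not know whether $O(\sqrt{D}/\eps^2)$ queries suffice.

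\medskip\noindent\textbf{Identity testing:} The proof of Lemma \ref{lem:hybrid} still works when $\calU$ is replaced by a product distribution of full support, with $\chi^2$-divergences measured from its marginals. The bound $\|\phi(x)\|^2\le D$, however, fails when some marginal has very light symbols. Handling such symbols is what remains to extend this approach to identity testing against product distributions.

\end{document}
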